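# Competitive polyharmonic systems and optimal partitions with arbitrary symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the segregation of least energy solutions to competitive systems of order $2m$ on closed manifolds. We show that their limiting profiles give an optimal partition by open sets, for every $m$ and every nontransitive group of isometries. We only require that there be no finite orbits when the exponent is critical. For $m\ge2$ this was known only for one-dimensional orbit spaces. For $m=2$ the profiles are of class $\mathcal C^{1,\alpha}$ in every dimension. We also obtain solutions to the critical polyharmonic equation on the sphere with any prescribed number of nodal domains.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $N>2m$, and let $\Gamma$ be a closed, possibly trivial, group of isometries that does not act transitively. We study the system of $\ell\ge2$ equations

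$$Pu_i=|u_i|^{p-2}u_i+\sum_{j\ne i}\lambda_{ij}\beta_{ij}|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}-2}u_i,\qquad u_i\in H^m(M)^\Gamma .\tag{1.1}$$

Here $2<p\le 2^*_m:=\frac{2N}{N-2m}$, $\lambda_{ij}=\lambda_{ji}<0$, $\alpha_{ij}=\beta_{ji}>1$ and $\alpha_{ij}+\beta_{ij}=p$. The superscript $\Gamma$ indicates invariant functions.

The operator $P=(-\Delta_g)^m+(\text{lower order terms})$ has smooth real coefficients, is formally self-adjoint and commutes with $\Gamma$. It is coercive: $\langle u,v\rangle:=\int_MuPv$ induces a norm $\|\cdot\|$ equivalent to that of $H^m(M)$. The main examples are the coercive GJMS operators. We assume that

$$p<2_m^*\qquad\text{or}\qquad\text{every }\Gamma\text{-orbit is infinite.}\tag{H}$$

For a nonempty invariant open set $\Omega$, let $c^\Gamma_\Omega$ be the least energy of a nontrivial solution to

$$Pu=|u|^{p-2}u\ \text{ in }\Omega,\qquad u\in H^m_0(\Omega)^\Gamma.\tag{1.2}$$

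A *$(\Gamma,\ell)$-optimal partition* minimizes $\sum_i c^\Gamma_{\Omega_i}$ among all families of $\ell$ pairwise disjoint nonempty invariant open sets. Least energy solutions to (1.1) are defined in Section 3.

**Theorem 1.1.** *Assume (H). Let $(u_{k,1},\dots,u_{k,\ell})$ be a least energy solution to (1.1) with $\lambda_{ij}=\lambda_{ij,k}\to-\infty$. Along a subsequence, $u_{k,i}\to u_{\infty,i}\neq0$ strongly in $H^m(M)$. With $\Omega_i:=\operatorname{int}(\operatorname{supp}u_{\infty,i})$, the following hold.*

*(a) $u_{\infty,i}\in H_0^m(\Omega_i)^\Gamma\cap\mathcal C^{2m}(\Omega_i)$, and it is a least energy solution to (1.2) in $\Omega_i$.*

*(b) $\{\Omega_1,\dots,\Omega_\ell\}$ is a $(\Gamma,\ell)$-optimal partition, and each $\Omega_i/\Gamma$ is connected.*

*(c) For some $s>2$, $u_{\infty,i}\in W^{m,s}(M)$, and $u_{\infty,i}$ is of class $\mathcal C^{m-1,1-2/s}$ near every orbit of codimension at most two.*

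In the fourth-order case the profiles are regular everywhere.

**Theorem 1.2.** *If $m=2$, then $u_{\infty,i}\in\mathcal C^{1,\alpha}(M)$ whenever $\alpha>0$ and $\alpha(\alpha+N-2)<1$, in particular for $\alpha=\frac1{N-1}$. Both $u_{\infty,i}$ and $\nabla u_{\infty,i}$ vanish on $M\smallsetminus\Omega_i$.*

The same arguments yield the following existence result.

**Theorem 1.3.** *If (H) holds, there is a $(\Gamma,\ell)$-optimal partition whose union is dense in $M$.*

Our last result concerns the GJMS operator of the round sphere,
$$\mathscr P^m_g=\prod_{k=1}^m(-\Delta_g+c_k),\qquad c_k=\tfrac14(N-2k)(N+2k-2).$$

**Theorem 1.4.** *Let $\Gamma=O(n_1)\times O(n_2)$ with $n_1,n_2\ge2$ and $n_1+n_2=N+1$. For all $m<N/2$ and $\ell\ge2$, the equation $\mathscr P_g^mv=|v|^{2_m^*-2}v$ on $\mathbb S^N$ has a $\Gamma$-invariant solution with exactly $\ell$ nodal domains.*

Clapp, Fernández and Saldaña [CFS, Theorem 1.2] treated the segregation problem for $\mathscr P^m_g$ and the groups $O(n_1)\times O(n_2)$, or equivalently for $(-\Delta)^m$ in $\mathbb R^N$. Fernández, Palmas and Torres Orozco [FPT] extended their result to cohomogeneity one actions on Einstein manifolds. A fractional version is given in [CLFS]. In these works the orbit space is an interval, so invariant Sobolev functions are automatically continuous near principal orbits. General groups, and the case without symmetry, had been treated only for $m=1$ [CP, CPT].

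Theorem 1.1 removes this restriction. Through the stereographic projection it applies to the critical system of [CFS] for every closed nontransitive subgroup of $O(N+1)$ without finite orbits. One example is the Hopf action of the circle when $N$ is odd. For subcritical $p$ no symmetry is needed.

Theorem 1.4 answers a question left open in [CFS]. For $m=1$ it is due to [FP], see also [CSS]. For $m\ge2$, sign-changing solutions were obtained in [BSW, JP, F] without prescribing the number of nodal domains.

To prove Theorem 1.1 we show that, if a limiting profile is close to a nonzero polynomial of degree less than $m$ in a small ball, then only one component survives near the center. This yields a Poincaré inequality on the free set, from which the Dirichlet conditions follow without any continuity of the profile.

Several ideas come from earlier work. Lemma 2.1 is a higher-order substitute for the differential inequalities of [CTV], and Lemma 2.2 is a clean-up lemma in the spirit of [CL]. Openness and optimal regularity for higher-order problems with a volume term were proved in [Fr] and [DHN], and the latter also iterates a density estimate. Those proofs control the error by the volume term, which is absent here. Lemma 4.2 is a variant of the monotonicity formulas of [CWY, DDWW]. Section 5 adapts the iteration method of Buslaev and Tikhomirov [BT].

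Some questions remain open. The expected optimal regularity is $\mathcal C^{m-1,1}$. We do not reach it, and for $m\ge3$ we do not prove global continuity. For general $\Gamma$ we prove neither that the interfaces are regular nor that the supports of the profiles cover $M$. The explicit description of the domains in [CFS, FPT] is particular to cohomogeneity one.

Section 2 contains the local theory. Theorems 1.1 and 1.3 are proved in Section 3, Theorem 1.2 in Section 4, and Theorem 1.4 in Section 5. An inequality on the sphere is deferred to the Appendix.

## 2. Regularity by minimality

We write $|v|_{s,A}$ for the norm of $L^s(A)$, and set $f(t):=|t|^{p-2}t$, $\kappa:=\frac12-\frac1p$,

$$J(v):=\tfrac12\|v\|^2-\tfrac1p|v|_p^p,\qquad \Phi(v):=\max_{t>0}J(tv)=\kappa\big(\|v\|/|v|_p\big)^{\frac{2p}{p-2}}.$$

Let $c_0$ be the infimum of $\sum_i\Phi(v_i)$ over all $\ell$-tuples of nontrivial functions in $H^m(M)^\Gamma$ with $v_iv_j=0$ for $i\ne j$. It is finite because $\Gamma$ is not transitive. A tuple $u$ attaining $c_0$, normalized by $\|u_i\|^2=|u_i|_p^p$, is called a *segregated minimizer*.

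We fix such a $u$ in this section, where (H) is not needed. Constants may depend on $u$, but not on points or radii. Set $\hat u_i:=(u_j)_{j\ne i}$ and

$$[v]_{x,r}:=r^{-N/2}|v|_{2,B_r(x)},\qquad [v]^*_{x,r}:=\sum_{k=0}^mr^k[\nabla^kv]_{x,r}.$$

An *$r$-cutoff* of a closed set $A$ is a smooth $\eta:M\to[0,1]$ that equals $1$ where $d(\cdot,A)\le r$, vanishes where $d(\cdot,A)\ge3r$, and satisfies $|\nabla^k\eta|\le C_kr^{-k}$. To construct one, mollify the indicator of $\{d(\cdot,A)<2r\}$ with a normalized kernel depending on the distance. The result is invariant if $A$ is.

**Lemma 2.1.** *There is $r_0>0$ such that, for all $i$, $x\in M$ and $r\le r_0$:*

*(i) $J'(u_i)[\eta u_i]=0$ for every $\eta\in\mathcal C^\infty(M)$;*

*(ii) $[u_i]^*_{x,r/2}\le C[u_i]_{x,r}$;*

*(iii) $|J'(u_i)\varphi|\le Cr^{-m}|\hat u_i|_{2,B_r(x)}\|\varphi\|$ for every $\varphi\in H_0^m(B_{r/8}(x))$.*

*Proof.* By convexity, $|u_i+\psi|_p^p\ge|u_i|_p^p+p\int f(u_i)\psi$. Inserting this in $\Phi$ and expanding, we find $\varepsilon_0\in(0,\min_j\|u_j\|)$ such that

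$$\Phi(u_i+\psi)\le\Phi(u_i)+J'(u_i)\psi+C\|\psi\|^2\qquad\text{if }\|\psi\|\le\varepsilon_0.\tag{2.1}$$

Let $\bar\psi:=\int_\Gamma\psi\circ\gamma\,d\gamma$, where $d\gamma$ is the Haar probability measure. By invariance, $J'(u_i)\psi=J'(u_i)\bar\psi$.

*(i)* Replacing $u_i$ by $(1+t\bar\eta)u_i$ preserves invariance and segregation. So (2.1) and minimality give $0=J'(u_i)[\bar\eta u_i]=J'(u_i)[\eta u_i]$.

*(ii)* Let $r/2\le\rho<\rho+d\le r$. Take $\zeta\in\mathcal C_c^\infty(B_{\rho+d}(x))$ equal to $1$ on $B_\rho(x)$, with $|\nabla^k\zeta|\le Cd^{-k}$. By (i), if $r_0$ is small,
$$\langle u_i,\zeta^2u_i\rangle=\int\zeta^2|u_i|^p\le|u_i|_{p,B_r(x)}^{p-2}|\zeta u_i|_p^2\le\tfrac12\|\zeta u_i\|^2 .$$
Each term of $\|\zeta u_i\|^2-\langle u_i,\zeta^2u_i\rangle$ contains a derivative of $\zeta$. Hence

$$\|\zeta u_i\|^2\le C\sum_{j,k\le m,\ j+k<2m}d^{\,j+k-2m}\int_{\operatorname{supp}\nabla\zeta}|\nabla^ju_i||\nabla^ku_i|.\tag{2.2}$$

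Interpolating the intermediate derivatives, we get
$$|\nabla^mu_i|^2_{2,B_\rho}\le\tfrac12|\nabla^mu_i|^2_{2,B_{\rho+d}}+Cd^{-2m}|u_i|_{2,B_r}^2.$$
The usual iteration in $\rho$, followed by interpolation, gives (ii).

*(iii)* Let $\rho:=r/8$ and let $\eta$ be an invariant $\rho$-cutoff of $\Gamma x$. Set $\beta^2:=\sum_{j\ne i}\|\eta u_j\|^2$. We claim that

$$|J'(u_i)\bar\varphi|\le C\beta\|\bar\varphi\|.\tag{2.3}$$

This is trivial if $\beta>\varepsilon_0$ or $\bar\varphi=0$. Otherwise, replace $u_i$ by $u_i\pm t\bar\varphi/\|\bar\varphi\|$, with $0<t\le\varepsilon_0$, and replace $u_j$ by $(1-\eta)u_j$ for $j\neq i$. The new tuple is admissible because $\eta=1$ on the support of $\bar\varphi$. Minimality, (2.1) and (i) give
$$t|J'(u_i)\bar\varphi|\le C(t^2+\beta^2)\|\bar\varphi\|.$$
Taking $t=\beta$, or $t\to0$ if $\beta=0$, proves (2.3).

It remains to pass from neighborhoods of the orbit to balls. Let $w_s(y)$ be the Haar measure of $\{\gamma:\gamma y\in B_s(x)\}$, and set $\theta(s):=w_s(x)>0$. The triangle inequality and the invariance of $d\gamma$ give
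$$w_\rho\le\theta(2\rho)\ \text{ on }M,\qquad w_{4\rho}\ge\theta(\rho)\ \text{ on }\{d(\cdot,\Gamma x)<3\rho\}.$$
Moreover, $\theta(2\rho)\le C\theta(\rho)$, since $\Gamma x\cap B_{2\rho}(x)$ is covered by a bounded number of balls $B_\rho(\gamma x)$.

By the Cauchy–Schwarz inequality,
$$|\nabla^k\bar\varphi(y)|^2\le w_\rho(y)\int_\Gamma|\nabla^k\varphi(\gamma y)|^2d\gamma,\qquad\text{so}\qquad\|\bar\varphi\|^2\le C\theta(2\rho)\|\varphi\|^2.$$
Every invariant function $\psi\geq0$ satisfies $\int_{B_{4\rho}(x)}\psi=\int_Mw_{4\rho}\psi$. Together with (ii), this gives
$$\theta(\rho)\beta^2\le C\sum_{k\le m}r^{2k-2m}|\nabla^k\hat u_i|^2_{2,B_{r/2}(x)}\le Cr^{-2m}|\hat u_i|^2_{2,B_r(x)}.$$
Inserting both estimates in (2.3) proves (iii). ∎

We now rescale. In normal coordinates at $x_0\in M$,

$$\langle v,\varphi\rangle=\int\nabla^mv\cdot\nabla^m\varphi\,dx+\sum_{|I|,|K|\le m}\int c_{IK}\,\partial^Iv\,\partial^K\varphi\,dx.\tag{2.4}$$

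The coefficients $c_{IK}=c_{KI}$ are smooth, uniformly in $x_0$, and $c_{IK}(0)=0$ if $|I|=|K|=m$.

A *blow-up at $(x_0,R)$* is a function $v(y):=A^{-1}u(\exp_{x_0}(Ry))$, with $y\in B_1\subset\mathbb R^N$ and $A>0$. By Lemma 2.1, (2.4) and a partition of unity, there is a constant $\Lambda$, independent of $x_0$, $A$ and small $R$, such that the following hold for every $i$, every $B_r(x)\subset B_1$ and every $\varphi\in H_0^m(B_{r/2}(x))$:

$$[v_i]^*_{x,r/2}\le\Lambda[v_i]_{x,r},\tag{2.5}$$

$$\Big|\int\nabla^mv_i\cdot\nabla^m\varphi\Big|\le\Lambda r^{-m}|\hat v_i|_{2,B_r(x)}|\nabla^m\varphi|_2+\delta\sum_{j,k\le m}\int|\nabla^jv_i||\nabla^k\varphi|+\delta\int|v_i|^{p-1}|\varphi|.\tag{2.6}$$

Here $\delta=C(R+R^{2m}A^{p-2})$. If $A$ is chosen so that $|v|_{2,B_1}$ equals a fixed positive number, then $A\le CR^{-N/p}|u|_{p,B_R(x_0)}$. Since $N(p-2)/p\le2m$, it follows that $\delta\to0$ as $R\to0$, uniformly in $x_0$.

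Let $\mathcal S_\delta$ be the set of all $v\in H^m(B_1)^\ell$ that satisfy (2.5), (2.6) and $v_iv_j=0$ for $i\ne j$. Let $\Pi$ be the space of polynomials of degree less than $m$, with norm $|\pi|:=|\pi|_{2,B_1}$.

**Lemma 2.2.** *For each $h\in\Pi$ there are $\delta,C>0$ with the following property. Suppose that $v\in\mathcal S_\delta$, that $|v_1-h|_{2,B_1}+|\hat v_1|_{2,B_1}\le\delta$, and that either $h\ne0$ or $\hat v_1=0$. Then $\hat v_1=0$ and $|v_1|\le C$ a.e. in $B_{1/4}$. If $h\ne0$, then also $B_{1/4}\subset\operatorname{supp}v_1$.*

*Proof.* Constants may depend on $h$. By (2.5), $v_1$ is bounded in $H^m(B_{1/2})$. Let $\varphi\in H_0^m(B_{1/2})$ solve $\Delta^m\varphi=\Delta^mv_1$. Testing (2.6) with $\varphi$ gives $|\nabla^m\varphi|_2\le C\delta$. The function $v_1-h-\varphi$ is polyharmonic and has $L^2$-norm at most $C\delta$. Therefore

$$\|v_1-h\|_{H^m(B_{3/8})}\le C\delta.\tag{2.7}$$

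Fix $x\in B_{1/4}$. For $r\le\frac18$ set
$$e(r):=[\nabla^mv_1]_{x,r},\qquad b(r):=r^{-m}[\hat v_1]_{x,r}.$$
Let $\pi_r\in\Pi$ be such that all derivatives of $v_1-\pi_r$ of order less than $m$ have mean zero on $B_r(x)$. The Poincaré inequality and the equivalence of norms on $\Pi$ give

$$[v_1-\pi_r]^*_{x,r}\le Cr^me(r),\qquad[\pi]_{x,r}\ge cr^{m-1}|\pi|\quad(\pi\in\Pi).\tag{2.8}$$

Hence $|\pi_r-\pi_{\tau r}|\le C_\tau\,r\,e(r)$ for $\tau\in(0,\frac14]$.

Set $r_k:=\tau^k/8$. We choose $\tau$, then $\varepsilon$, and then $\delta\le\varepsilon^2$ small, and prove by induction that

$$e(r_k)\le\varepsilon r_k^{-1/2},\qquad b(r_k)\le\varepsilon^2.\tag{2.9}$$

For $k=0$ this follows from (2.7) and the hypothesis. Assume it holds up to $k$, and write $r:=r_k$. Summing the increments of $\pi_{r_j}$ gives $|\pi_r-h|\le C_\tau\varepsilon$. For small $\varepsilon$ we thus have $|\pi_r|\le|h|+1$, and $|\pi_r|\ge|h|/2$. By (2.8) and Sobolev's inequality,
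$$[\nabla^jv_1]_{x,r}\le C(1+e(r))\quad(j\le m),\qquad|v_1|_{p,B_r(x)}\le Cr^{N/p}.$$

*Estimate of $e$.* Let $\varphi\in H^m_0(B_{r/2}(x))$ solve $\Delta^m\varphi=\Delta^mv_1$. The last two bounds and (2.6) give
$$r^{-N/2}|\nabla^m\varphi|_2\le C\big(b(r)+\delta(1+e(r))\big).$$
The function $v_1-\varphi$ is polyharmonic in $B_{r/2}(x)$, and its energy there is at most that of $v_1$. So $|\nabla^m(v_1-\varphi)|\le Ce(r)$ in $B_{r/4}(x)$. Therefore
$$e(\tau r)\le C_0e(r)+C\tau^{-N/2}\big(b(r)+\delta(1+e(r))\big),$$
where $C_0$ depends only on $N$ and $m$. Fix $\tau$ with $2C_0\le\tau^{-1/2}$. The first term is then at most $\frac12\varepsilon(\tau r)^{-1/2}$. So is the second, if $\varepsilon$ is small and $\delta\le\varepsilon^2$.

*Estimate of $b$.* We may assume that $h\ne0$. The function $v_1$ vanishes on $Z:=B_r(x)\cap\{\hat v_1\ne0\}$, so (2.8) gives
$$r^{-N}\int_Z\pi_r^2\le C\varepsilon^2r^{2m-1}\le C\varepsilon^2[\pi_r]_{x,r}^2.$$
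The unit sphere of $\Pi$ is compact, and its elements have zero sets of measure zero. After rescaling $B_r(x)$ to $B_1$, it follows that $|Z|\le\omega(\varepsilon)r^N$, where $\omega(\varepsilon)\to0$ as $\varepsilon\to0$, independently of $x$ and $r$. By Hölder's and Sobolev's inequalities and (2.5),
$$|\hat v_1|_{2,B_{r/2}(x)}\le|Z|^\kappa|\hat v_1|_{p,B_{r/2}(x)}\le C\omega(\varepsilon)^\kappa|\hat v_1|_{2,B_r(x)}.$$
Hence $b(\tau r)\le C\tau^{-m-N/2}\omega(\varepsilon)^\kappa b(r)\le b(r)$ for small $\varepsilon$. This proves (2.9).

Consequently, $[\hat v_1]_{x,r_k}\to0$ and $[v_1]_{x,r_k}\le C$ for every $x\in B_{1/4}$. The first two assertions follow from Lebesgue's differentiation theorem. If $h\ne0$, then
$$[v_1]_{x,r_k}\ge cr_k^{m-1}-Cr_k^{m-1/2}>0$$
for large $k$, so $x\in\operatorname{supp}v_1$. ∎

Define
$$S_i:=\operatorname{supp}u_i,\qquad\Omega_i:=(\operatorname{int}S_i)\smallsetminus\bigcup_{j\ne i}S_j,\qquad F:=M\smallsetminus\bigcup_i\Omega_i.$$
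The sets $\Omega_i$ are open, invariant and pairwise disjoint. At this stage we do not know that they are nonempty.

**Lemma 2.3.** *The following hold for all sufficiently small $r$, uniformly in $x$.*

*(i) If $x\in F$, every blow-up $v$ at $(x,r)$ satisfies $|v|_{2,B_1}\le C|v-\pi|_{2,B_1}$ for all $\pi\in\Pi^\ell$.*

*(ii) If $B_r(x)\subset\Omega_i$, then $u_i\in\mathcal C^{2m}(B_{r/8}(x))$, and $r^k|\nabla^ku_i|\le C[u]_{x,r}$ in that ball for $k\le2m$.*

*Proof.* (i) Otherwise there are blow-ups $v^n$ at $(x_n,r_n)$, with $x_n\in F$, $r_n\to0$ and $|v^n|_{2,B_1}=1$, that converge in $L^2(B_1)$ to some $\pi\in\Pi^\ell$. Since $\pi_i\pi_j=0$ for $i\ne j$, exactly one component of $\pi$ is nonzero, say $\pi_1$. Lemma 2.2 gives $x_n\in\Omega_1$ for large $n$, a contradiction.

(ii) By Lemma 2.1(iii), $Pu_i=f(u_i)$ in $\Omega_i$. Take the number $\delta$ given by Lemma 2.2 for $h=0$, and normalize the blow-up by $|v|_{2,B_1}=\delta$. For small $r$ that lemma gives $|v_i|\le C$ in $B_{1/4}$. The interior $L^s$ and Schauder estimates for the rescaled equation complete the proof. ∎

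**Proposition 2.4.** *We have $u_i\in H_0^m(\Omega_i)$ and $\Omega_i=\operatorname{int}S_i$. Moreover, $u_i$ has the regularity stated in Theorem 1.1(c).*

*Proof.* Let $G:=\sum_{k\le m}|\nabla^ku|$ and $q:=\frac{2N}{N+2}$. Lemmas 2.3(i) and 2.1(ii) and the Sobolev–Poincaré inequality give, for $x\in F$ and small $r$,

$$[u]^*_{x,r/2}\le C[u]_{x,r}\le Cr^m\Big(r^{-N}\int_{B_r(x)}G^q\Big)^{1/q}\le Cr^m[G]_{x,r}.\tag{2.10}$$

Choose a maximal $r$-separated subset $\{x_n\}$ of $F$. The balls $B_{4r}(x_n)$ cover $\{d(\cdot,F)<3r\}$, and the balls $B_{8r}(x_n)$ have bounded overlap. Summing (2.10), we obtain
$$\sum_{k\le m}r^{2k-2m}\int_{\{d(\cdot,F)<3r\}}|\nabla^ku|^2\le C\int_MG^2.$$

Let $\eta_r$ be an $r$-cutoff of $F$. By this estimate, $(1-\eta_r)u_i$ is bounded in $H^m(M)$ and converges to $u_i$ in $L^2(M)$ as $r\to0$. Its support is a compact subset of $S_i\smallsetminus F=\Omega_i$. As $H_0^m(\Omega_i)$ is weakly closed, $u_i\in H_0^m(\Omega_i)$.

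In particular, $S_j=\overline{\Omega}_j$ for every $j$. For $j\ne i$ the open set $\operatorname{int}S_i$ does not meet $\Omega_j$, so it does not meet $S_j$. Hence $\Omega_i=\operatorname{int}S_i$.

Next, let $\mathcal M$ be the Hardy–Littlewood maximal operator. We claim that

$$\mathcal M(G^2)\le C\,\mathcal M(G^q)^{2/q}.\tag{2.11}$$

Fix $x$, let $d:=d(x,F)$, and let $x_0\in F$ be a nearest point. We estimate the average of $G^2$ on $B_\rho(x)$. Since $\mathcal M(G^q)$ is bounded below by a positive constant, only small $\rho$ matter. By Lemma 2.3(ii), only small $d$ matter.

If $\rho\ge d/8$, apply (2.10) in $B_{18\rho}(x_0)$. If $\rho<d/8$, Lemma 2.3(ii) gives $G\le Cd^{-m}[u]_{x_0,2d}$ in $B_\rho(x)$, and we apply (2.10) in $B_{2d}(x_0)$. This proves (2.11).

Gehring's lemma [G], in its maximal function form, states that (2.11) with $q<2$ implies $G\in L^s(M)$ for some $s>2$.

Near an orbit of dimension at least $N-2$, every small ball $B_r(x)$ has at least $cr^{2-N}$ disjoint $\Gamma$-translates. They are obtained by flowing along $N-2$ linearly independent Killing fields of the action. Thus $\int_{B_r(x)}G^s\le Cr^{N-2}$, and Morrey's theorem gives $u\in\mathcal C^{m-1,1-2/s}$ there. ∎

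## 3. Segregation and optimal partitions

If all orbits have dimension at least $k$, then $H^m(M)^\Gamma$ embeds compactly in $L^s(M)$ whenever $s(N-k-2m)<2(N-k)$ [FPT, Lemma 2.2]. So, under (H), it embeds compactly in $L^p(M)$. By the direct method, $c_\Omega^\Gamma$ is attained and equals the minimum of $\Phi$ on $H_0^m(\Omega)^\Gamma\smallsetminus\{0\}$.

The functional associated with (1.1) is
$$\mathcal J(v):=\sum_iJ(v_i)-\frac12\sum_{i\ne j}\lambda_{ij}\int_M|v_j|^{\alpha_{ij}}|v_i|^{\beta_{ij}}.$$
Let $\mathcal N$ be the set of invariant tuples with $v_i\ne0$ and $\partial_i\mathcal J(v)v_i=0$ for all $i$. On $\mathcal N$ we have $\mathcal J(v)=\kappa\sum_i\|v_i\|^2$. A *least energy solution* is a solution that minimizes $\mathcal J$ on $\mathcal N$. For their existence with GJMS operators and $p=2_m^*$, see [CFS, Theorem 1.1] and [FPT, Theorem 1.3].

*Proof of Theorem 1.1.* We obtain the convergence as in [CFS]. Normalized segregated tuples belong to $\mathcal N$, so $\kappa\sum_i\|u_{k,i}\|^2\le c_0$. Since $\lambda_{ij,k}<0$,
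$$\|u_{k,i}\|^2\le|u_{k,i}|_p^p,\qquad\int_M|u_{k,j}|^{\alpha_{ij}}|u_{k,i}|^{\beta_{ij}}\le\frac C{|\lambda_{ij,k}|}\quad(j\ne i).$$
The first inequality and Sobolev's inequality bound $|u_{k,i}|_p$ away from zero.

Along a subsequence, $u_{k,i}\to u_i$ weakly in $H^m(M)$ and strongly in $L^p(M)$. Then $u_i\ne0$, $u_iu_j=0$ for $i\ne j$, and $\|u_i\|^2\le|u_i|_p^p$. Therefore
$$c_0\le\sum_i\Phi(u_i)\le\kappa\sum_i\|u_i\|^2\le\liminf_{k\to\infty}\kappa\sum_i\|u_{k,i}\|^2\le c_0.$$
So the convergence is strong, and $u_\infty:=u$ is a segregated minimizer.

By Proposition 2.4, the sets $\Omega_i=\operatorname{int}S_i$ are nonempty and pairwise disjoint, $u_i\in H_0^m(\Omega_i)^\Gamma$, and (c) holds. Let $\{\Theta_1,\dots,\Theta_\ell\}$ be any competing partition. Least energy solutions in the sets $\Theta_i$ form a segregated tuple. Hence
$$\sum_ic_{\Omega_i}^\Gamma\le\sum_i\Phi(u_i)=c_0\le\sum_ic^\Gamma_{\Theta_i}.$$
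This proves optimality. Taking $\Theta_i=\Omega_i$ shows that $\Phi(u_i)=c_{\Omega_i}^\Gamma$. Together with Lemma 2.3(ii), this gives (a).

Finally, suppose that $\Omega_i$ is the disjoint union of two nonempty invariant open sets. Since $\Omega_i\subset S_i$, the restrictions of $u_i$ to both sets are nontrivial. Each of them solves (1.2) in $\Omega_i$ with smaller energy than $u_i$, which is impossible. ∎

*Proof of Theorem 1.3.* The preceding argument, applied to a normalized minimizing sequence for $c_0$, yields a segregated minimizer and an optimal partition. Replacing $\Omega_1$ by the larger set $M\smallsetminus\bigcup_{j\ge2}\overline\Omega_j$ does not increase the cost, and makes the union dense. ∎

## 4. The fourth-order case

Let $m=2$, so that $N\ge5$, and let $u$ be a segregated minimizer. In normal coordinates $x$ centered at a point $x_0\in F$, set
$$z_\nu:=x\cdot\nabla u-\nu u,\qquad I_\nu(r):=\int_{B_r}|u|^2|x|^{-N-2\nu}dx.$$
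All estimates below are uniform in $x_0\in F$. Let $\nu_0:=2-\frac N2$, and let $\alpha_N\in(0,1)$ be the positive root of $\alpha(\alpha+N-2)=1$.

Write $x=e^t\xi$ with $\xi\in\mathbb S^{N-1}$, and set $a:=\nu-\nu_0$ and $\mathcal L:=-\Delta_\xi+\frac{(N-2)^2}4$. The polar form of the Laplacian gives

$$\Delta^2\big(e^{\nu t}V(t,\xi)\big)=e^{(\nu-4)t}\,\mathcal Q(\partial_t+a)V,\qquad\mathcal Q(s):=s^4-2(\mathcal L+1)s^2+(\mathcal L-1)^2.\tag{4.1}$$

We first show that $u$ is never almost homogeneous of degree less than two at a point of $F$.

**Lemma 4.1.** *Let $K\subset(\nu_0,2)$ be compact. Then $|u|_{2,B_{r/2}}\le C|z_\nu|_{2,B_r}$ for all $\nu\in K$ and all small $r$.*

*Proof.* Otherwise there are $\nu_n\to\nu\in K$ and blow-ups $v^n$, at points of $F$ and radii $r_n\to0$, such that $|v^n|_{2,B_1}=1$ and $z^n:=y\cdot\nabla v^n-\nu_nv^n\to0$ in $L^2(B_1)$. The identity
$$v^n(y)=2^{\nu_n}v^n(y/2)+\int_{1/2}^1s^{-\nu_n-1}z^n(sy)\,ds$$
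shows that $|v^n|_{2,B_{1/2}}\ge c>0$. By (2.5), a subsequence converges weakly in $H^2_{\rm loc}(B_1)$ to some $v\ne0$, which is homogeneous of degree $\nu$. Write $v_i=|y|^\nu\omega_i(y/|y|)$. Then $\omega_i\in H^2(\mathbb S^{N-1})$ and $\omega_i\omega_j=0$ for $i\ne j$.

Let $0\le\eta\in\mathcal C_c^\infty(B_1\smallsetminus\{0\})$ be radial and nontrivial. Lemma 2.1(i), after rescaling, gives $\int\Delta v_i^n\Delta(\eta v_i^n)\to0$. The term $\int\eta|\Delta v_i^n|^2$ is weakly lower semicontinuous and the other terms converge, so $\int\Delta v_i\Delta(\eta v_i)\le0$. By (4.1), this means that
$$\int_{\mathbb S^{N-1}}\omega_i\,\mathcal Q(a)\omega_i\le0,\qquad\text{where }0<a<\tfrac N2.$$
By Lemma A.1, each nonzero $\omega_i$ is nonzero on more than half of the sphere. So only one component of $v$ is nonzero, say $v_1$.

Passing to the limit in (2.6), we get $\Delta^2v_1=0$ in $B_1$. Being smooth and homogeneous of degree less than two, $v_1$ is affine. This contradicts Lemma 2.3(i) at the radii $r_n/2$. ∎

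**Lemma 4.2.** *Let $K\subset(\nu_0,1+\alpha_N)$ be compact. If $\nu\in K$, $r$ is small and $I_\nu(4r)<\infty$, then*
$$\int_{B_r}|z_\nu|^2|x|^{-N-2\nu}dx\le C\big(I_\nu(4r)-I_\nu(r/2)\big)+\varepsilon(r)I_\nu(4r),$$
*where $C$ and $\varepsilon(r)$ do not depend on $\nu$, and $\varepsilon(r)\to0$ as $r\to0$.*

*Proof.* Let $X$ be a smooth vector field with flow $\phi_s$. After a change of variables, $\|v\circ\phi_s\|^2$ and $|v\circ\phi_s|_p^p$ are smooth in $s$ for every $v\in H^2(M)$. The derivative $\delta J(v;X):=\frac d{ds}\big|_{s=0}J(v\circ\phi_s)$ is continuous in $v$, and linear and continuous in $X$. For smooth $v$,
$$\delta J(v;X)=\langle v,Xv\rangle+\frac1p\int_M|v|^p\operatorname{div}X.$$

If $X$ is invariant, then $u\circ\phi_s$ is admissible. Minimality and the normalization of $u$ give $\sum_i\delta J(u_i;X)=0$. Averaging over $\Gamma$ extends this identity to every $X$. Together with Lemma 2.1(i), we obtain

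$$\sum_i\big(\delta J(u_i;wx)-\nu J'(u_i)[wu_i]\big)=0,\qquad w:=\chi\,|x|^{4-N-2\nu}.\tag{4.2}$$

Here $0\le\chi\le1$ is a radial cutoff, equal to $1$ for $\rho\le|x|\le r$, supported in $\rho/2\le|x|\le2r$, and such that $|x|^k|\nabla^k\chi|\le C_k$.

Set $D:=|x|^{-N-2\nu}\sum_{k\le2}|x|^{2k}|\nabla^ku|^2$. Covering dyadic annuli by balls and using Lemma 2.1(ii), we get

$$\int_{B_{2r}}D\le CI_\nu(4r),\qquad\int_{B_{2r}\smallsetminus B_r}D\le C\big(I_\nu(4r)-I_\nu(r/2)\big).\tag{4.3}$$

We evaluate the left-hand side of (4.2) as if $u$ were smooth. The resulting estimates involve at most two derivatives, so they extend to $H^2$ by density.

*The principal term.* Write $u=e^{\nu t}V$, so that $z_\nu=e^{\nu t}V_t$. By (4.1),
$$\int\Delta u\cdot\Delta(wz_\nu)\,dx=\iint\chi\,V_t\cdot\mathcal Q(\partial_t+a)V\,dt\,d\xi.$$
After integration by parts, the part of $\mathcal Q(\partial_t+a)$ that is even in $\partial_t$ only leaves terms containing derivatives of $\chi$. The odd part is $4a\big(\partial_t^3+(a^2-\mathcal L-1)\partial_t\big)$. So the integral equals
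$$-4a\iint\chi\big(|V_{tt}|^2+|\nabla_\xi V_t|^2+\sigma|V_t|^2\big)\,dt\,d\xi+O\Big(\int_{\operatorname{supp}\nabla\chi}D\Big),$$
where
$$\sigma:=\tfrac{(N-2)^2}4+1-a^2=1-(\nu-1)(\nu+N-3).$$
Both $a$ and $\sigma$ are bounded below by positive constants for $\nu\in K$.

*The remaining terms.* In the part of (2.4) containing the coefficients $c_{IK}$, third derivatives of $u$ are removed by one integration by parts along $wx$. When $|I|=|K|=2$ this uses the symmetry $c_{IK}=c_{KI}$. As these top-order coefficients vanish at the origin, that part is $O(r\int_{B_{2r}}D)$.

The nonlinear terms are bounded by $C\int_{B_{2r}}|u|^p|x|^{4-N-2\nu}$. By Sobolev's inequality on dyadic annuli, this is at most $C|u|_{p,B_{2r}}^{p-2}\int_{B_{2r}}D$.

Since $D$ is integrable, the contribution of the inner cutoff vanishes as $\rho\to0$. The lemma now follows from (4.2) and (4.3), because $|V_t|^2dt\,d\xi=|z_\nu|^2|x|^{-N-2\nu}dx$. ∎

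*Proof of Theorem 1.2.* Fix $\alpha\in(0,\alpha_N)$. We use the following observation. If $I_\nu$ is finite and, for all small $r$,

$$I_\nu(r/2)\le C_1\big(I_\nu(4r)-I_\nu(r/2)\big)+\tfrac12I_\nu(4r),\tag{4.4}$$

then $I_\nu(r/2)\le\frac{2C_1+1}{2C_1+2}I_\nu(4r)$. Iterating and summing over dyadic annuli, we get $I_{\nu+\delta}\le CI_\nu$ at a fixed small radius, where $\delta>0$ depends only on $C_1$.

We start with $\nu=\nu_0$, for which the weight is $|x|^{-4}$. Rellich's inequality gives $\int|\zeta u_i|^2|x|^{-4}\le C\|\zeta u_i\|^2$ for cutoffs $\zeta$ supported in the chart. So $I_{\nu_0}$ is bounded. Choosing $\zeta=1$ on $B_r$ and supported in $B_{2r}$, and using (2.2) and (4.3), we obtain (4.4). Hence $I_{\nu_1}$ is bounded for some $\nu_1\in(\nu_0,1)$.

Now let $\nu\in K:=[\nu_1,1+\alpha]$. Apply Lemma 4.1 at the radii $2^{-k}r$ and sum. Since $N+2\nu\geq4$, this gives
$$I_\nu(r/2)\le C\int_{B_r}|z_\nu|^2|x|^{-N-2\nu}dx.$$
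By Lemma 4.2, (4.4) holds whenever $I_\nu$ is finite, with $C_1$ independent of $\nu\in K$. After finitely many steps we find that $I_{1+\alpha}$ is bounded. In particular,
$$[u]_{x_0,r}\le Cr^{1+\alpha}\qquad\text{for all }x_0\in F\text{ and small }r.$$

Thus $u=0$ a.e. on $F$. By Lemma 2.3(ii),
$$|\nabla^ku|\le C\,d(\cdot,F)^{1+\alpha-k}\quad\text{on }M\smallsetminus F,\qquad k=0,1,2.$$
These bounds show that $u$, defined to be zero on $F$, belongs to $\mathcal C^{1,\alpha}(M)$, and that $\nabla u=0$ on $F$. Since $u_i=0$ in $\Omega_j$ for $j\ne i$, the proof is complete. ∎

The restriction $\alpha<\alpha_N$ enters only through the sign of $\sigma$ in Lemma 4.2.

## 5. Nodal solutions on the sphere

Let $\Gamma=O(n_1)\times O(n_2)$, $P=\mathscr P_g^m$ and $p=2_m^*$. We regard invariant functions on $\mathbb S^N\subset\mathbb R^{n_1}\times\mathbb R^{n_2}$ as functions of $t:=\arccos(|x|^2-|y|^2)\in[0,\pi]$. For a continuous invariant $v$, let $Z(v)$ be its number of sign changes in $[0,\pi]$.

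**Lemma 5.1.** *Every invariant $v\in\mathcal C^{2m}(\mathbb S^N)$ satisfies $Z(v)\le Z(Pv)$. If moreover $v\ne0$, $Pv=f(v)$ and $Z(v)<\infty$, then $v(0)v(\pi)\ne0$ and all zeros of $v$ are simple.*

*Proof.* Let $c>0$ and $w:=(-\Delta_g+c)v$. At a point where $|v|$ attains its maximum over a component of $\{v\ne0\}$, $w$ has the sign of $v$. Hence $Z(v)\le Z(w)$. Applying this to each factor of $P$ proves the first assertion.

Now let $v$ be a solution as in the statement, and take $c=c_1$. Then $Z(w)\le Z(Pv)=Z(v)$. In $(0,\pi)$, $v$ solves a regular ODE with a locally Lipschitz nonlinearity, so its zeros there are isolated.

Suppose that $v(t_0)=v'(t_0)=0$ with $t_0\in(0,\pi)$. Consider the two components of $\{v\ne0\}$ adjacent to $t_0$. By Hopf's lemma, each contains a point between $t_0$ and the maximum point of $|v|$ at which $vw<0$. These two points give $Z(w)\ge Z(v)+2$, a contradiction. So the interior zeros are simple, and there are finitely many.

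Suppose that $v(0)=0$, and let $t^*$ be a maximum point of $|v|$ on the first component of $\{v\neq0\}$. The strong maximum principle in $\{t<t^*\}\subset\mathbb S^N$ gives a point there with $vw<0$. Then $Z(w)\ge Z(v)+1$, again a contradiction. The same argument applies at $t=\pi$. ∎

*Proof of Theorem 1.4.* For invariant $v\in\mathcal C^1(\mathbb S^N)$ with $\|v\|=1$, set
$$Tv:=P^{-1}f(v)/\|P^{-1}f(v)\|.$$
The map $T$ is odd and continuous in the $\mathcal C^1$-norm, and $Z(Tv)\le Z(v)$ by Lemma 5.1. Let $\Sigma\cong\mathbb S^{\ell-1}$ be the unit sphere of the space of polynomials in $\cos t$ of degree at most $\ell-1$. Then $Z\le\ell-1$ on $\Sigma$.

Fix $v_0\in\Sigma$, and set $v_n:=T^nv_0$ and $b_n:=\|P^{-1}f(v_n)\|$. We have
$$|v_n|_p^p=b_n\langle v_{n+1},v_n\rangle\le b_n=\int f(v_n)v_{n+1}\le|v_n|_p^{p-1}|v_{n+1}|_p.$$
So $|v_n|_p$ is nondecreasing and bounded, and $|v_n|_p^p$ and $b_n$ have the same limit $b>0$. It follows that $\|v_{n+1}-v_n\|\to0$.

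By the embedding recalled in Section 3, $(v_n)$ is bounded in $L^s$ for some $s>p$. Elliptic regularity then bounds $(v_{n+1})$ in $L^{s'}$, where
$$\tfrac1p-\tfrac1{s'}=(p-1)\big(\tfrac1p-\tfrac1s\big),$$
as long as this defines a finite exponent. After finitely many steps $(v_n)$ is bounded in $L^\infty$, and hence in $\mathcal C^{1,1/2}$. A subsequence therefore converges in $\mathcal C^1$ to some $v\neq0$ with $bPv=f(v)$ and $Z(v)\le\ell-1$. A multiple of $v$ solves our equation.

Suppose that no solution has exactly $\ell-1$ sign changes. Then $Z(v)\le\ell-2$. By Lemma 5.1, the same bound holds for all invariant functions in a $\mathcal C^1$-neighborhood of $v$. So, for some $n$, we have $Z\circ T^n\le\ell-2$ in a neighborhood of $v_0$ in $\Sigma$. Since $\Sigma$ is compact and $T$ does not increase $Z$, a single $n$ works on all of $\Sigma$.

By the Borsuk–Ulam theorem, there is $v_0\in\Sigma$ such that $T^nv_0$ is orthogonal in $L^2(\mathbb S^N)$ to every polynomial in $\cos t$ of degree at most $\ell-2$. But, as $Z(T^nv_0)\le\ell-2$, some such polynomial has a nonnegative and nontrivial product with $T^nv_0$. This is a contradiction.

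Hence some solution has exactly $\ell-1$ sign changes. By Lemma 5.1 it has no other zeros. The orbits are connected, so it has exactly $\ell$ nodal domains. ∎

## A. An auxiliary result

**Lemma A.1.** *Let $\omega\in H^2(\mathbb S^{N-1})\smallsetminus\{0\}$ vanish on a set of at least half the total measure. If $0\le a<N/2$, then $\int\omega\,\mathcal Q(a)\omega>0$, the integral being understood as a quadratic form.*

*Proof.* Every $\psi\in H^1(\mathbb S^{N-1})$ that vanishes on at least half of the sphere satisfies

$$\int|\nabla\psi|^2\ge(N-1)\int\psi^2.\tag{A.1}$$

This follows from spherical symmetrization, since $N-1$ is the first Dirichlet eigenvalue of a hemisphere; see [FH].

The map $W(\xi):=2\omega(\xi)\xi+\nabla\omega(\xi)\in\mathbb R^N$ vanishes a.e. on $\{\omega=0\}$. It satisfies
$$|W|^2=4\omega^2+|\nabla\omega|^2,\qquad|\nabla W|^2=|\nabla^2\omega+2\omega g|^2+|\nabla\omega|^2.$$
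Bochner's formula gives $\int|\nabla^2\omega|^2=\int\big((\Delta\omega)^2-(N-2)|\nabla\omega|^2\big)$. Set $b:=N/2$, so that $\mathcal Q(b)=\Delta_\xi^2+2N\Delta_\xi$. Applying (A.1) to the components of $W$, we obtain
$$0\le\int\big(|\nabla W|^2-(N-1)|W|^2\big)=\int\big((\Delta\omega)^2-2N|\nabla\omega|^2\big)=\int\omega\,\mathcal Q(b)\omega.$$

Applied to $\omega$ itself, (A.1) gives $\int\omega\mathcal L\omega\ge b^2\int\omega^2$. Therefore
$$\int\omega\big(\mathcal Q(a)-\mathcal Q(b)\big)\omega=(b^2-a^2)\int\omega\big(2\mathcal L+2-a^2-b^2\big)\omega>0.\qquad∎$$
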